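\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ass}[teo]{Assumption}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fb}{\mathfrak{b}}
\numberwithin{equation}{section}

\title{A short proof of stability for the anisotropic curve shortening flow of planar networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider three planar curves with fixed endpoints and a common triple junction, moving by anisotropic curvature. G\"o\ss{}wein, Novaga and Pozzi proved with a \L ojasiewicz--Simon inequality that the flow is global and converges if it starts $C^{2+\alpha}$-close to a local energy minimizer. We give a short proof of this theorem, which also yields an exponential rate. The only result quoted from parabolic theory is the Schauder theorem for linear systems on the time interval $[0,1]$. Decay follows by multiplying the equation once by its solution and once by $t$.
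\end{abstract}

\section{Introduction}

Let $\varphi^\circ$ be a smooth, elliptic norm on $\R^2$, and let $\Gamma$ be a network of three regular curves $\Gamma^i$ which join fixed points $P^i$ to a common point $\Sigma$. Its anisotropic length is
\begin{align}\label{eq:E}
E(\Gamma)=\sum_{i=1}^3\int_{\Gamma^i}\varphi^\circ(\nu^i)\,ds^i,
\end{align}
where $\nu^i$ is the unit normal. The anisotropic curve shortening flow is the gradient flow of $E$ with mobility $\varphi^\circ(\nu)$. For the Euclidean norm, short time existence goes back to Bronsard and Reitich \cite{BR}, and the later theory is surveyed in \cite{MNPS}. Existence and uniqueness of a maximal solution in the anisotropic case are due to Kr\"oner, Novaga and Pozzi \cite{KNP}.

G\"o\ss{}wein, Novaga and Pozzi \cite[Theorem 5.2]{GNP} showed that the flow of an admissible network which is $C^{2+\alpha}$-close to a local minimum $\Gamma_*$ of $E$ exists for all times and converges in $C^{2+\alpha}$ to a local minimum with the same energy. They derive a \L ojasiewicz--Simon inequality from the analyticity of the gradient of $E$ and the Fredholm property of its Hessian, obtain $C^{3+\alpha}$-bounds from Angenent's parameter trick, and conclude by interpolation and a continuation argument. The aim of this article is a proof which needs none of these steps. The result, Theorem \ref{thm:main}, contains theirs and gives exponential convergence to $\Gamma_*$ itself.

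We write the network as a graph over $\Gamma_*$ with height function $h$. Up to quadratic errors, $h$ solves three heat equations coupled at the junction, and for a datum $h_0$ of small norm $r=\|h_0\|_{2+\alpha}$ a contraction gives a solution for $0\le t\le1$. Testing the equation with $h$, and applying the Schauder estimate to $th$, we find
\begin{align*}
\|h(1,\cdot)\|_*^2&\le\|h_0\|_*^2-2\cD(h)+Cr^3,\\
\|h(1,\cdot)\|_{2+\alpha}^2&\le\tfrac14r^2+2\Lambda\cD(h).
\end{align*}
Here $\|\cdot\|_*$ is a weighted $L^2$-norm, $\cD(h)$ is a Dirichlet integral and $\Lambda$ is a constant. Hence $\|\cdot\|_{2+\alpha}^2+\Lambda\|\cdot\|_*^2$ drops by a fixed factor in one unit of time, and the theorem follows by iteration.

Closest in spirit to this argument is the work of Kinderlehrer and Liu \cite{KL}, to whom we owe the idea of getting global network flows near an equilibrium from Solonnikov's local-in-time estimates. For related isotropic problems, exponential convergence is proved in \cite{GKS,KMT}. General isotropic minimal networks are treated in \cite{PP} by a \L ojasiewicz--Simon inequality. Our result is an instance of linearized stability, for which a general theory in H\"older spaces is available \cite{AAG}. We use neither that theory nor the analytic semigroups, spectral projections and estimates on unbounded time intervals on which it rests. The single devices we do use are known. The graph parametrization is that of \cite{GNP}, which builds on \cite{DG}; only its construction is different here. The fixed-point argument follows the pattern of \cite{BR,KNP,GNP}. Time weights are classical in parabolic regularity, and adding a large multiple of a weak norm to a strong one is a familiar way of using inequalities of Lasota--Yorke type \cite{LY}.

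Section \ref{sec:prelim} fixes the notation and defines the flow. In Section \ref{sec:para} we derive and linearize the system for $h$. Section \ref{sec:h} treats this system for $0\le t\le 1$, and Section \ref{sec:stab} contains the main theorem. The H\"older norms and Solonnikov's theorem are recalled in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We fix $\alpha\in(0,1)$ and put $I=[0,1]$. A network is parametrized by a triple $u=(u^1,u^2,u^3)$ of regular curves $u^i:I\to\R^2$. On each curve $\tau=u_x/|u_x|$, $\nu=\tau^\perp$ and $\kappa=u_{xx}\cdot\nu/|u_x|^2$, where $\perp$ is the anticlockwise rotation by $\pi/2$. We write $\|\cdot\|_{2+\alpha}$ for the norm of $C^{2+\alpha}(I)$ and, with $(t,x)\in Q=[0,1]\times I$,
\begin{align*}
X=C^{\frac{2+\alpha}2,2+\alpha}(Q,\R^3),\quad Y=C^{\frac\alpha2,\alpha}(Q,\R^3),\quad Z=C^{\frac{1+\alpha}2}([0,1],\R^2).
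\end{align*}
Unless indicated, constants depend only on $\alpha$, $\varphi^\circ$ and the reference data $\gamma_*,\cI$ fixed in Section \ref{sec:graph}.

\subsection{The geometric flow}

The norm $\varphi^\circ$ is assumed to be smooth and elliptic: it is $C^\infty$ away from the origin and its square is uniformly convex. Homogeneity gives $D\varphi^\circ(\nu)\cdot\nu=\varphi^\circ(\nu)$ and $D^2\varphi^\circ(\nu)\nu=0$. As the Hessian is symmetric, it follows that
\begin{align}\label{eq:d}
D^2\varphi^\circ(\nu)\tau=d(\nu)\tau,\qquad d(\nu):=D^2\varphi^\circ(\nu)\tau\cdot\tau.
\end{align}
Moreover $d(\nu)>0$. Indeed, if $\xi=\tau+c\nu$ is chosen orthogonal to $D\varphi^\circ(\nu)$, then $2\varphi^\circ(\nu)d(\nu)=D^2((\varphi^\circ)^2)(\nu)\xi\cdot\xi>0$. The Cahn--Hoffman vector and the anisotropic curvature are
\begin{align}\label{eq:kappa}
N=D\varphi^\circ(\nu),\qquad \kappa_\varphi=-\frac{N_x\cdot\tau}{|u_x|}=d(\nu)\kappa .
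\end{align}
The boundary conditions of the flow are
\begin{align}\label{eq:bc}
u^i=P^i\ \text{ at }x=0,\qquad u^1=u^2=u^3\ \text{ and }\ \sum_{i=1}^3N^i=0\ \text{ at }x=1.
\end{align}

\begin{defi}[Admissible networks]\label{def:adm}
A network $u_0\in C^{2+\alpha}(I,(\R^2)^3)$ is admissible if it satisfies \eqref{eq:bc} and there is $z\in\R^2$ such that, for $i=1,2,3$,
\begin{align}\label{eq:adm}
\kappa^i_\varphi=0\ \text{ at }x=0,\qquad \varphi^\circ(\nu^i)\kappa_\varphi^i=z\cdot\nu^i\ \text{ at }x=1.
\end{align}
\end{defi}

In \cite{KNP,GNP} the last condition is expressed by asking that three vectors of the form $\varphi^\circ(\nu^i)\kappa^i_\varphi\nu^i+\lambda^i\tau^i$ agree; their common value is $z$. Admissibility is invariant under orientation preserving reparametrization.

\begin{defi}[Geometric solution]\label{def:sol}
A geometric solution on $[0,\infty)$ with initial datum $u_0$ is a family of networks $u\in C^{\frac{2+\alpha}2,2+\alpha}([0,\infty)\times I,(\R^2)^3)$ which satisfies \eqref{eq:bc} at all times,
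\begin{align}\label{eq:flow}
u^i_t\cdot\nu^i=\varphi^\circ(\nu^i)\kappa^i_\varphi,\qquad i=1,2,3,
\end{align}
and $u^i(0,\cdot)=u_0^i\circ\phi^i$ for increasing $C^{2+\alpha}$-diffeomorphisms $\phi^i$ of $I$.
\end{defi}

\section{Parametrization and linearization}\label{sec:para}

\subsection{Graphs over the reference network}\label{sec:graph}

\begin{ass}[The reference network]\label{ass}
The network $\Gamma_*$ consists of three segments of positive length from the points $P^i$ to a point $\Sigma_*$, and their normals satisfy $\sum_iD\varphi^\circ(\nu_*^i)=0$. We fix an arbitrary regular parametrization $\gamma_*\in C^{2+\alpha}(I,(\R^2)^3)$ with $\gamma_*^i(0)=P^i$, and mark its quantities by a star.
\end{ass}

This says that the first variation of $E$ vanishes at $\Gamma_*$. In particular it holds for the local minima considered in \cite{GNP}.

The normals $\nu_*^i$ span $\R^2$. Otherwise $\nu_*^i=\pm\nu_*^1$ for all $i$, and since $D\varphi^\circ$ is odd, $\sum_iN_*^i$ would be an odd multiple of $N_*^1\ne0$. Consequently $z\mapsto(z\cdot\nu_*^i)_i$ is an isomorphism from $\R^2$ onto a plane $\Pi\subset\R^3$, and we can fix a $3\times3$ matrix $\cI$ with $\tau_*^i=\sum_j\cI_{ij}\nu_*^j$. Any such matrix will do, for instance the one used in \cite[Section 3.1]{GNP}. Define $J:\R^3\to(\R^2)^3$ by $(Jq)^i=q^i\nu_*^i+(\cI q)^i\tau_*^i$. Then
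\begin{align}\label{eq:J}
Jq=(z,z,z)\qquad\text{for }q=(z\cdot\nu_*^i)_i\in\Pi.
\end{align}
The graph of a height function $h:I\to\R^3$ is $\gamma_h=\gamma_*+Jh$, that is,
\begin{align}\label{eq:graph}
\gamma_h^i=\gamma_*^i+h^i\nu_*^i+\mu^i\tau_*^i,\qquad\mu=\cI h.
\end{align}
Its geometric quantities carry the index $h$. By \eqref{eq:J}, the curves $\gamma_h^i$ start at $P^i$ and end at a common point whenever $h$ belongs to
\begin{align*}
V=\{v\in C(I,\R^3):\ v(0)=0,\ v(1)\in\Pi\}.
\end{align*}

\begin{lemma}[Nearby networks are graphs]\label{lem:graph}
Let $u_0\in C^{2+\alpha}(I,(\R^2)^3)$ satisfy $u_0^i(0)=P^i$ and $u_0^1(1)=u_0^2(1)=u_0^3(1)$. If $\delta=\|u_0-\gamma_*\|_{2+\alpha}$ is small enough, there are increasing $C^{2+\alpha}$-diffeomorphisms $\phi^i$ of $I$ and $h_0\in V$ with
\begin{align*}
u_0^i\circ\phi^i=\gamma_{h_0}^i,\qquad\|h_0\|_{2+\alpha}\le C\delta.
\end{align*}
\end{lemma}

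\begin{proof}
Put $w=u_0-\gamma_*$ and write $(\gamma_*^i)'=\ell^i\tau_*^i$. Extend $w$ and $\ell^i$ to $\R$ so that $\|w\|_{C^{2+\alpha}(\R)}\le C\delta$, $\|\ell^i\|_{C^{1+\alpha}(\R)}\le C$ and $\ell^i\ge1/C$. This also extends $\gamma_*$ and $u_0$, and each $\gamma_*^i\cdot\nu_*^i$ is constant. The image of $J$ is the kernel of
\begin{align*}
S:(\R^2)^3\to\R^3,\qquad Sp=(p^i\cdot\tau_*^i)_i-\cI(p^i\cdot\nu_*^i)_i .
\end{align*}
For $y\in\R^3$ let $U(y)=S\big(u_0^1(y^1),u_0^2(y^2),u_0^3(y^3)\big)$, and define $U_*$ in the same way from $\gamma_*$. Since $DU_*(y)=\operatorname{diag}(\ell^i(y^i))$, the map $U_*$ is a bi-Lipschitz diffeomorphism of $\R^3$. Since $|DU-DU_*|\le C\delta$, for small $\delta$ the map $U\circ U_*^{-1}$ differs from the identity by a contraction, so $U$ is a diffeomorphism of $\R^3$ as well. We set
\begin{align*}
\phi(x)=U^{-1}(S\gamma_*(x)),\qquad x\in I.
\end{align*}
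By \eqref{eq:J} we have $Sw(0)=Sw(1)=0$, hence $\phi^i(0)=0$ and $\phi^i(1)=1$. Moreover
\begin{align*}
\phi'=DU(\phi)^{-1}(\ell^1,\ell^2,\ell^3)^T,
\end{align*}
so $(\phi^i)'=\ell^i/(\ell^i\circ\phi^i)+O(\delta)>0$. As $(DU)^{-1}$ is bounded in $C^{1+\alpha}(\R^3)$, the same identity bounds $\phi$ successively in $C^1$, $C^2$ and $C^{2+\alpha}$, uniformly in $\delta$. By construction $(u_0^i\circ\phi^i)_i-\gamma_*$ takes values in $\ker S=\im J$, so it equals $Jh_0$ for some $h_0$. Taking normal components gives $h_0^i=(w^i\circ\phi^i)\cdot\nu_*^i$. Thus $h_0\in V$ and $\|h_0\|_{2+\alpha}\le C\delta$.
\end{proof}

\subsection{The system for the height function}

Define the matrix $R_h$ by $R_hq=((Jq)^i\cdot\nu_h^i)_i$. It is the identity for $h=0$. From now on height functions are so small in $C^1(I)$ that $\gamma_h$ is regular and $R_h$ is invertible. Set
\begin{align*}
\cF(h)=R_h^{-1}\big(\varphi^\circ(\nu_h^i)\kappa_{\varphi,h}^i\big)_i,\qquad
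\cG(h)=-\sum_{i=1}^3(N_h^i)^\perp\Big|_{x=1}.
\end{align*}
The normal velocities of $\gamma_h$ are the components of $R_hh_t$. Therefore $u=\gamma_h$ satisfies \eqref{eq:bc} and \eqref{eq:flow} if
\begin{align}\label{eq:sys}
h_t=\cF(h),\qquad\cG(h)=0,\qquad h(t,\cdot)\in V\ \text{ for all }t.
\end{align}
We call $h_0\in C^{2+\alpha}(I,\R^3)$ \emph{compatible} if
\begin{align}\label{eq:comp}
h_0\in V,\qquad\cF(h_0)\in V,\qquad\cG(h_0)=0.
\end{align}

\begin{lemma}[Compatibility]\label{lem:comp}
If $h_0\in V$ and $\gamma_{h_0}$ is admissible, then $h_0$ is compatible. If $h\in X$ solves \eqref{eq:sys}, then $h(1,\cdot)$ is compatible.
\end{lemma}

\begin{proof}
By \eqref{eq:bc} and \eqref{eq:adm}, $\cG(h_0)=0$ and $\cF(h_0)(0)=0$. With $z$ from \eqref{eq:adm} and $q=(z\cdot\nu_*^i)_i$, formula \eqref{eq:J} gives $R_{h_0}q=(z\cdot\nu_{h_0}^i)_i$. Hence $\cF(h_0)(1)=q\in\Pi$. For the second claim, differentiate the linear conditions $h(t,\cdot)\in V$ in $t$.
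\end{proof}

On the $i$-th curve we use the reference arc length, $\partial_s=|(\gamma_*^i)'|^{-1}\partial_x$ and $ds=|(\gamma_*^i)'|\,dx$. With the positive constants $m^i=\varphi^\circ(\nu_*^i)$ and $d^i=d(\nu_*^i)$ we put
\begin{align*}
\cA h=(m^id^ih^i_{ss})_i,\qquad\cB h=\sum_{i=1}^3d^ih_s^i\big|_{x=1}\,\nu_*^i .
\end{align*}

\begin{lemma}[Linearization]\label{lem:lin}
The remainders $\ff=\cF-\cA$ and $\fb=\cB-\cG$ vanish at $0$, and for $h,k$ in a neighborhood of $0$ in $X$,
\begin{align}\label{eq:quad}
\|\ff(h)-\ff(k)\|_Y+\|\fb(h)-\fb(k)\|_Z\le C(\|h\|_X+\|k\|_X)\|h-k\|_X.
\end{align}
\end{lemma}

\begin{proof}
Assumption \ref{ass} gives $\cF(0)=0$ and $\cG(0)=0$. Let a dot denote the derivative at $\varepsilon=0$ along $\gamma_{\varepsilon h}$. The variation of the unit tangent is the normal part of $\partial_s(Jh)^i$. With \eqref{eq:d}, \eqref{eq:kappa} and $(N_*^i)_x=0$ we obtain in turn
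\begin{align*}
\dot\tau^i=h_s^i\nu_*^i,\qquad\dot\nu^i=-h_s^i\tau_*^i,\qquad\dot N^i=-d^ih_s^i\tau_*^i,\qquad\dot\kappa_\varphi^i=d^ih^i_{ss}.
\end{align*}
As $\Gamma_*$ has zero curvature, $\dot\cF=\cA h$ and $\dot\cG=\cB h$.

Now put $p_*=(\gamma_*',\gamma_*'')$, $p_1=(Jh_x,Jh_{xx})$, $p_0=(Jk_x,Jk_{xx})$ and $p_\sigma=p_0+\sigma(p_1-p_0)$. We have $\cF(h)=F(p_*+p_1)$ for a function $F$ which is smooth near the compact set $p_*(I)$. Hence
\begin{align*}
\ff(h)-\ff(k)=\int_0^1\!\!\int_0^1D^2F(p_*+\theta p_\sigma)[p_\sigma,p_1-p_0]\,d\theta\,d\sigma,
\end{align*}
and the bound for $\ff$ follows from \eqref{eq:trace} and \eqref{eq:alg}. Since $\cG(h)$ is a smooth function of $h_x(\cdot,1)$, the same formula gives the bound for $\fb$ in $Z$.
\end{proof}

\section{Estimates for the height function}\label{sec:h}

Throughout this section $0\le t\le1$. We solve first the linear and then the nonlinear problem, and finally show that the solution has become smaller at $t=1$.

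\begin{lemma}[The linear problem]\label{lem:schauder}
Let $f\in Y$, $b\in Z$ and $h_0\in C^{2+\alpha}(I,\R^3)$ satisfy
\begin{align}\label{eq:lincomp}
h_0\in V,\qquad\cA h_0+f(0,\cdot)\in V,\qquad\cB h_0=b(0).
\end{align}
Then there is a unique $h\in X$ with
\begin{align}\label{eq:linsys}
h_t=\cA h+f,\qquad\cB h=b,\qquad h(t,\cdot)\in V,\qquad h(0,\cdot)=h_0.
\end{align}
There is $K\ge1$ such that every $h\in X$ with $h(t,\cdot)\in V$ for all $t$ satisfies
\begin{align}\label{eq:schauder}
\|h\|_X\le K\big(\|h(0,\cdot)\|_{2+\alpha}+\|h_t-\cA h\|_Y+\|\cB h\|_Z\big).
\end{align}
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:sol}. The operator $\cA$ is diagonal with $C^\alpha$ coefficients, the leading ones being $a^i=m^id^i|(\gamma_*^i)'|^{-2}>0$. There are three boundary conditions of order zero at $x=0$. At $x=1$ there is one of order zero, namely $h\in\Pi$, and there are two of order one.

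For $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, the decaying solutions of $\lambda v^i=a^iv^i_{yy}$, with $a^i$ frozen at an endpoint, are $v^i=q^i\exp(-y\sqrt{\lambda/a^i})$. At $x=0$ the boundary conditions say $q=0$. At $x=1$ they say that $q^i=z\cdot\nu_*^i$ for some $z\in\C^2$ and
\begin{align*}
\sqrt\lambda\,\Big(\sum_{i=1}^3\sqrt{d^i/m^i}\;\nu_*^i\otimes\nu_*^i\Big)z=0.
\end{align*}
The matrix is positive definite because the normals span $\R^2$, so again $q=0$. Thus the theorem applies. It yields \eqref{eq:schauder} because any $h$ as in that statement solves \eqref{eq:linsys} with its own data, and these satisfy \eqref{eq:lincomp}.
\end{proof}

\begin{lemma}[Existence up to time one]\label{lem:exist}
If $h_0$ is compatible and $r=\|h_0\|_{2+\alpha}$ is small enough, then \eqref{eq:sys} has a solution $h\in X$ with $h(0,\cdot)=h_0$ and $\|h\|_X\le2Kr$.
\end{lemma}

\begin{proof}
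The set of all $k\in X$ with $k(0,\cdot)=h_0$ and $\|k\|_X\le2Kr$ is closed, and it contains the time independent function $h_0$. For $k$ in this set let $\cT k$ solve \eqref{eq:linsys} with $f=\ff(k)$ and $b=\fb(k)$. This is possible, since for these data \eqref{eq:lincomp} is exactly \eqref{eq:comp}. By \eqref{eq:quad} and \eqref{eq:schauder},
\begin{align*}
\|\cT k\|_X\le Kr+Cr^2,\qquad\|\cT k-\cT\tilde k\|_X\le Cr\|k-\tilde k\|_X.
\end{align*}
For small $r$ the map $\cT$ is therefore a contraction of the set into itself. Its fixed point solves \eqref{eq:sys}.
\end{proof}

The $L^2$-norm and the Dirichlet integral adapted to $\cA$ are
\begin{align*}
\|v\|_*^2=\sum_{i=1}^3\frac1{m^i}\int_I(v^i)^2\,ds,\qquad
\cD(h)=\sum_{i=1}^3d^i\int_0^1\!\!\int_I(h_s^i)^2\,ds\,dt.
\end{align*}
Because the endpoints are fixed, $\cD$ controls lower order terms. This is the usual compactness argument behind Ehrling's lemma.

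\begin{lemma}[Lower order terms]\label{lem:ehrling}
For each $\eta>0$ there is $C_\eta>0$ such that all $h\in X$ with $h(\cdot,0)=0$ satisfy
\begin{align*}
\|h\|_Y\le\eta\|h\|_X+C_\eta\cD(h)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Otherwise there are such functions $h_n$ with $\|h_n\|_Y=1$, $\|h_n\|_X\le1/\eta$ and $\cD(h_n)\to0$. The $h_n$ are uniformly Lipschitz on $Q$, and the $\partial_xh_n$ are bounded and equicontinuous. By the Arzel\`a--Ascoli theorem, along a subsequence $h_n\to h$ in $Y$ and $\partial_xh_n\to h_x$ uniformly. Then $h_x=0$ and $h(\cdot,0)=0$, which contradicts $\|h\|_Y=1$.
\end{proof}

\begin{lemma}[Decay in one time step]\label{lem:decay}
There are $\Lambda,\varepsilon>0$ and $\vartheta\in(0,1)$ with the following property. Put
\begin{align*}
H(v)=\|v\|_{2+\alpha}^2+\Lambda\|v\|_*^2.
\end{align*}
If $h_0$ is compatible and $r=\|h_0\|_{2+\alpha}\le\varepsilon$, then the solution of Lemma \ref{lem:exist} exists and satisfies $H(h(1,\cdot))\le\vartheta H(h_0)$.
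\end{lemma}

\begin{proof}
The function $h$ solves \eqref{eq:linsys} with $f=\ff(h)$ and $b=\fb(h)$. By Lemma \ref{lem:exist} and \eqref{eq:quad},
\begin{align}\label{eq:sizes}
\|h\|_X\le2Kr,\qquad\|f\|_Y+\|b\|_Z\le Cr^2.
\end{align}

\textit{Step 1: Multiplication by $h$.} Write $h^i(t,1)=z(t)\cdot\nu_*^i$, so that $|z|\le Cr$. We multiply the $i$-th equation by $2h^i/m^i$, sum over $i$ and integrate by parts in $s$. The boundary term vanishes at $x=0$, and at $x=1$ it is $2\sum_id^ih_s^ih^i=2z\cdot\cB h=2z\cdot b$. Integration in time and \eqref{eq:sizes} give
\begin{align}
\|h(1,\cdot)\|_*^2+2\cD(h)&=\|h_0\|_*^2+2\int_0^1\Big(z\cdot b+\sum_{i=1}^3\frac1{m^i}\int_If^ih^i\,ds\Big)dt\notag\\
&\le\|h_0\|_*^2+Cr^3.\label{eq:weak}
\end{align}

\textit{Step 2: Multiplication by $t$.} The function $k=th\in X$ satisfies
\begin{align*}
k_t-\cA k=h+tf,\qquad\cB k=tb,\qquad k(t,\cdot)\in V,\qquad k(0,\cdot)=0,
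\end{align*}
and it agrees with $h$ at $t=1$. By \eqref{eq:schauder}, \eqref{eq:sizes} and Lemma \ref{lem:ehrling} with $\eta=1/(8K^2)$,
\begin{align*}
\|h(1,\cdot)\|_{2+\alpha}\le\|k\|_X\le K\|h\|_Y+Cr^2\le\frac r4+Cr^2+KC_\eta\cD(h)^{1/2}.
\end{align*}
We set $\Lambda=K^2C_\eta^2$ and take $\varepsilon$ so small that $r/4+Cr^2\le r/3$. Squaring yields
\begin{align}\label{eq:strong}
\|h(1,\cdot)\|_{2+\alpha}^2\le\tfrac14r^2+2\Lambda\cD(h).
\end{align}

\textit{Step 3: Conclusion.} When we add $\Lambda$ times \eqref{eq:weak} to \eqref{eq:strong}, the term $\cD(h)$ cancels. After decreasing $\varepsilon$ we get
\begin{align*}
H(h(1,\cdot))\le\tfrac14r^2+C\Lambda r^3+\Lambda\|h_0\|_*^2\le H(h_0)-\tfrac12r^2.
\end{align*}
There is a constant $M\ge1$ with $H(v)\le M\|v\|_{2+\alpha}^2$ for all $v$, so the claim holds with $\vartheta=1-1/(2M)$.
\end{proof}

\section{Stability analysis}\label{sec:stab}

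It remains to iterate Lemma \ref{lem:decay}.

\begin{teo}[Exponential stability]\label{thm:main}
Let $\varphi^\circ$ be a smooth, elliptic norm, let $\alpha\in(0,1)$, and let $\Gamma_*,\gamma_*$ satisfy Assumption \ref{ass}. There are $\delta,\omega,C>0$ such that for every admissible network $u_0$ with $\|u_0-\gamma_*\|_{2+\alpha}\le\delta$ the anisotropic curve shortening flow has a geometric solution $u$ on $[0,\infty)$ with initial datum $u_0$. This solution has the graph form $u=\gamma_h$ of \eqref{eq:graph}, and for all $t\ge0$
\begin{align}\label{eq:main}
\|h(t,\cdot)\|_{2+\alpha}+\|u(t,\cdot)-\gamma_*\|_{2+\alpha}\le Ce^{-\omega t}\|u_0-\gamma_*\|_{2+\alpha}.
\end{align}
\end{teo}

\begin{rem}[Relation to \cite{GNP}]\
\begin{itemize}
\item[i.)] If $\Gamma_*$ is a local minimum of $E$, we obtain all assertions of \cite[Theorem 5.2]{GNP}: the solution is global, its height function converges in $C^{2+\alpha}$, and the limit, being $\Gamma_*$, is a local minimum with energy $E(\Gamma_*)$. In \cite[Remark 5.3]{GNP} the limit is identified with $\Gamma_*$ through a separate uniqueness result for minimizers.
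\item[ii.)] Real analyticity of $D^2\varphi^\circ$, which enters the proof of the \L ojasiewicz--Simon inequality in \cite[Section 3.3]{GNP}, plays no role here.
\end{itemize}
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h_0$ be given by Lemma \ref{lem:graph}. As $\gamma_{h_0}$ is a reparametrization of $u_0$, it is admissible, so $h_0$ is compatible by Lemma \ref{lem:comp}. With $H,\varepsilon,\vartheta$ from Lemma \ref{lem:decay} and $\delta$ small enough,
\begin{align*}
H(h_0)^{1/2}\le C\|u_0-\gamma_*\|_{2+\alpha}\le\varepsilon .
\end{align*}
Suppose that $h_n$ is compatible and $H(h_n)\le\vartheta^nH(h_0)$. Then $\|h_n\|_{2+\alpha}\le\varepsilon$. Since \eqref{eq:sys} is autonomous, Lemma \ref{lem:exist} gives a solution $h$ on $[n,n+1]\times I$ with $h(n,\cdot)=h_n$ and
\begin{align}\label{eq:piece}
\|h(n+\cdot,\cdot)\|_X\le2K\vartheta^{n/2}H(h_0)^{1/2}.
\end{align}
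By Lemmas \ref{lem:comp} and \ref{lem:decay}, $h_{n+1}=h(n+1,\cdot)$ is compatible and $H(h_{n+1})\le\vartheta^{n+1}H(h_0)$. This defines $h$ for all $t\ge0$ by induction.

At integer times adjacent pieces have the same $h$, $h_x$ and $h_{xx}$, and therefore the same $h_t=\cF(h)$. Together with \eqref{eq:piece} this shows $h\in C^{\frac{2+\alpha}2,2+\alpha}([0,\infty)\times I,\R^3)$. Hence $u=\gamma_*+Jh$ is a geometric solution with $u^i(0,\cdot)=u_0^i\circ\phi^i$. Finally, \eqref{eq:piece} implies \eqref{eq:main} with $\omega=-\frac12\log\vartheta$.
\end{proof}

\appendix

\section{Parabolic H\"older spaces}

Let $[\,\cdot\,]_{x,\beta}$ and $[\,\cdot\,]_{t,\beta}$ be the H\"older seminorms of exponent $\beta$ in one variable, taken uniformly in the other. We use the norms
\begin{gather*}
\|f\|_Y=\|f\|_\infty+[f]_{x,\alpha}+[f]_{t,\frac\alpha2},\qquad
\|b\|_Z=\|b\|_\infty+[b]_{t,\frac{1+\alpha}2},\\
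\|h\|_X=\|h\|_\infty+\|h_x\|_\infty+[h_x]_{t,\frac{1+\alpha}2}+\|h_{xx}\|_Y+\|h_t\|_Y,
\end{gather*}
also for other target spaces and time intervals. For $v=v(x)$, the norm $\|v\|_{2+\alpha}$ is the $X$-norm of its time independent extension. Thus $\|h(t,\cdot)\|_{2+\alpha}\le\|h\|_X$, and
\begin{align}\label{eq:trace}
\|h\|_Y+\|h_x\|_Y+\|h_{xx}\|_Y+\|h_x(\cdot,1)\|_Z\le C\|h\|_X.
\end{align}
If $\Psi$ is bounded and Lipschitz on a set containing the range of $f$, the definitions give, for the norm of $Y$ as well as that of $Z$,
\begin{align}\label{eq:alg}
\|fg\|\le\|f\|\,\|g\|,\qquad\|\Psi\circ f\|\le\sup|\Psi|+\operatorname{Lip}(\Psi)\|f\|.
\end{align}

\section{Used result}

The following is a special case of the Schauder theorem for linear parabolic systems \cite[Theorem 4.9]{Sol}; see also \cite[Chapter VII, Theorem 10.1]{LSU} and \cite[Theorem VI.21]{EZ}. For the formulation of the complementing condition by ordinary differential equations see \cite[Section I.2]{EZ}.

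\begin{teo}[Solonnikov]\label{thm:sol}
Let $\cA h=a(x)h_{xx}+c(x)h_x$, where $a$ and $c$ are diagonal $n\times n$ matrices with entries in $C^\alpha(I)$ and the diagonal entries of $a$ are positive. For $\xi\in\{0,1\}$ let $B_\xi^0$ and $B_\xi^1$ be constant real matrices with $n$ columns, having $n$ rows in total. Assume that for $\xi\in\{0,1\}$ and all $\lambda\in\C\setminus\{0\}$ with $\operatorname{Re}\lambda\ge0$ the problem
\begin{align*}
\lambda v=a(\xi)v_{yy}\ \text{ for }y>0,\quad B_\xi^0v(0)=0,\quad B_\xi^1v_y(0)=0,\quad\lim_{y\to\infty}v(y)=0
\end{align*}
has only the zero solution. Let $f\in C^{\frac\alpha2,\alpha}(Q)$, $b_\xi\in C^{\frac{1+\alpha}2}([0,1])$ and $h_0\in C^{2+\alpha}(I)$ satisfy, for $\xi\in\{0,1\}$,
\begin{align*}
B_\xi^0h_0(\xi)=0,\qquad B_\xi^0\big(\cA h_0(\xi)+f(0,\xi)\big)=0,\qquad B_\xi^1h_0'(\xi)=b_\xi(0).
\end{align*}
Then the problem
\begin{align*}
h_t=\cA h+f,\quad B_\xi^0h(t,\xi)=0,\quad B_\xi^1h_x(t,\xi)=b_\xi(t),\quad h(0,\cdot)=h_0
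\end{align*}
has a unique solution $h\in C^{\frac{2+\alpha}2,2+\alpha}(Q,\R^n)$, and
\begin{align*}
\|h\|_X\le K\big(\|h_0\|_{2+\alpha}+\|f\|_Y+\|b_0\|_Z+\|b_1\|_Z\big)
\end{align*}
with $K$ independent of $h_0,f,b_0,b_1$.
\end{teo}

\end{document}
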